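\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}_2}
\newcommand{\CNOT}{{\tt CNOT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\ \xrightarrow{#1}\ }
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:} }{ $\blacksquare$\medskip}

\begin{document}

\title{Optimal Quantum Circuits for Incompletely Specified\\
Operators on up to Seven Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of \CNOT{} gates needed to prepare an arbitrary pure state has been known exactly only for two and three qubits. We show that for $2\le n\le7$ qubits it equals $2^{n-1}-\lfloor n/2\rfloor$. Thus $6$, $14$, $29$ and $61$ gates are necessary and sufficient for four, five, six and seven qubits. If all inputs but one are known to be $\ket0$, the optimal counts on three to six qubits are $5$, $13$, $28$ and $60$. The same numbers are optimal for the corresponding projective measurements. We also show that one \CNOT{} simulates any two-qubit operator up to a parity measurement, which answers a question of Shende and Markov. The multi-qubit upper bounds are existence results. They reduce to polynomial identities modulo two that can be checked by hand.
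\end{abstract}

\section{Introduction}

A quantum circuit seldom has to reproduce every entry of a unitary matrix. When some inputs are fixed, or the output is about to be measured, only part of the matrix matters and gates can be saved. Shende and Markov \cite{SM} called such operators incompletely specified. They found the optimal \CNOT{} counts on two qubits: one for preparing a state, and two for simulating an operator up to a computational-basis measurement. Three \CNOT{}s were later proved optimal for three-qubit states \cite{ZGG}. Beyond that, the bounds have not met. Parameter counting demands $\lceil(2^n-n-1)/2\rceil$ gates \cite{PB}, whereas constructions based on the Schmidt decomposition use about $\frac{23}{24}2^n$ \cite{PB,Iten}. In 2026 the constant was lowered to $\frac{11}{12}$ by Li et al.\ (see \cite{Survey}) and slightly further by Kang and Oh \cite{KO}. For four qubits, numerical optimization suggests that six gates suffice \cite{Ashhab}, but we know of no earlier proof. For isometries from one qubit to three and four, Iten et al.\ \cite{Iten} use $9$ and $22$ gates against lower bounds of $5$ and $13$. We establish the following worst-case optima, of which the bold ones are new.
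\begin{center}
\begin{tabular}{l|cccccc}
number of qubits $n$ & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
state preparation & 1 & 3 & \bf 6 & \bf 14 & \bf 29 & \bf 61\\
isometry from one qubit to $n$ & 2 & \bf 5 & \bf 13 & \bf 28 & \bf 60 &
\end{tabular}
\end{center}

The closest work in method is that of Dong and Fan, who used a mod-two degree to prove that $14$ \CNOT{}s suffice for a completely specified three-qubit operator. Yang et al.\ \cite{Yang} describe and extend that proof. They divide out local gates, treat each \CNOT{} as a bundle with fiber $\mathbf{RP}^2\times\mathbf{RP}^2$, and evaluate the degree by a recurrence with up to $13{,}440$ states. We use the same bundles. The new ingredient is that adding a circuit to a relabeled copy of itself keeps the calculation on the product states. There a \CNOT{} acts on polynomials by a simple operator, akin to the divided differences of Schubert calculus \cite{BGG}.

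\section{Background}

Our circuits consist of one-qubit gates, which are free, and \CNOT{}s between any two wires. They have no ancillas and are exact up to global phase. The {\em layout} of a circuit is the sequence of wire pairs on which its \CNOT{}s act. Put $N=2^n$. We write $X_n=\mathbf{CP}^{N-1}$ for the pure states, $Y_n=(\mathbf{CP}^1)^n$ for the product states, and $K=SO(3)^n\subset PU(N)$ for the local operators. The operators having a circuit with layout $L$ form a set $C_L\subset PU(N)$, on which $K$ acts by left multiplication.

All cohomology and all polynomials have coefficients in $\FF$, and $H_K^*$ denotes equivariant cohomology. The first three facts below are standard \cite{MS,Quillen}. Their equivariant forms follow by using finite-dimensional approximations to the Borel construction.

\medskip
\noindent{\bf Facts about cohomology and invariants.}
\begin{enumerate}
\item {\bf Characteristic Classes.} $H_K^*(\mathrm{pt})=\FF[u_1,v_1,\dots,u_n,v_n]$, where $u_j,v_j$ are the Stiefel--Whitney classes $w_2,w_3$ of the Bloch space $\RR^3$ of qubit $j$. On $Y_n$ the $v_j$ vanish, and $H_K^*(Y_n)=\FF[u_1,\dots,u_n]$. The bundle with fiber $\Hom(\phi,\CC^N)$ at $\phi\in Y_n$ is a sum of complex line bundles. Their Euler classes are the $N$ linear forms in $u_1,\dots,u_n$.

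\item {\bf Gysin Maps.} A closed invariant submanifold $i:Z\to M$ has a pushforward $i_*$. It is functorial and linear over $H_K^*(\mathrm{pt})$, and it commutes with pullback along submersions. Its image consists of the classes that vanish on $M\setminus Z$. Suppose an invariant submanifold $M'$ meets $Z$ cleanly. Then $(i_*f)|_{M'}$ is the pushforward from $Z\cap M'$ of $f$ times the Euler class of the excess bundle $TM/(TZ+TM')$. For $M'=Z$ this is the normal bundle.

\item {\bf Projective Bundles.} Let $H\subset K$ preserve the unoriented $z$-axes of qubits $1$ and $2$, and let $a,b$ be the classes $w_1$ of these axes. Then $H_H^*(M)$ is free over $H_K^*(M)$ with basis $a^ib^j$, $0\le i,j\le2$, and
\[a^3=u_1a+v_1,\qquad b^3=u_2b+v_2.\]
Integration over $K/H=\mathbf{RP}^2\times\mathbf{RP}^2$ extracts the coefficient of $a^2b^2$. It commutes with pullbacks and Gysin maps.

\item {\bf Two Qubits in Six Dimensions.} $PU(4)\cong SO(6)/\{\pm1\}$. Here $\RR^6$ is the sum of the two Bloch spaces, with bases $e_x,e_y,e_z$ and $e'_x,e'_y,e'_z$, and local operators rotate the summands separately. The observable $\sigma_j\otimes\sigma_k$ corresponds to $e_j\wedge e'_k$, and $e^{i\theta\sigma_j\otimes\sigma_k}$ rotates that plane through $2\theta$.

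\item {\bf Dickson Invariants \cite{Wilkerson}.} For a vector space $A$ of linear forms, $p_A(\xi)=\prod_{a\in A}(\xi+a)$ is additive in $\xi$. For $z\notin A$ one has $p_{A+\langle z\rangle}(\xi)=p_A(\xi)^2+p_A(z)p_A(\xi)$. The non-leading coefficients of $p_A$ are the Dickson invariants of $A$. For $A=\langle x,y\rangle$ we get $p_A=\xi^4+d_{xy}\xi^2+D_{xy}\xi$, where
\[d_{xy}=x^2+xy+y^2,\qquad D_{xy}=x^2y+xy^2.\]
\end{enumerate}

We write $\equiv$ for congruence modulo the ideal generated by the Dickson invariants of $\langle u_1,\dots,u_n\rangle$. Define
\[P_k=p_{\langle u_1,\dots,u_{k-1}\rangle}(u_k),\qquad \Theta_n=P_2P_3\cdots P_n.\]
Thus $\Theta_n$ is the product of all linear forms other than $0$ and $u_1$. It is the Euler class of the bundle $E$ on $Y_n$ with fiber
\[E_\phi=\Hom\big(\phi,\ \CC^N/(\CC^2\otimes\phi_2\otimes\cdots\otimes\phi_n)\big).\]
The product $u_1\Theta_n$ is a Dickson invariant. Dividing the equation $p_{\langle u_1,\dots,u_n\rangle}(u_1)=0$ by $u_1^2$ gives $\Theta_n\equiv u_1^{N-2}$.

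Our strategy for showing that a circuit exists is as follows. For $F\in\FF[u_1,\dots,u_n]$, let $[F]\in H_K^*(X_n)$ be its pushforward from $Y_n$. Fix a state $\psi$ and define $\ev:PU(N)\to X_n$ by $\ev(g)=g\psi$. We say that a layout $L$ {\em detects} $F$ if $\ev^*[F]$ is nonzero in $H_K^*(C_L)$. This does not depend on $\psi$, because $X_n$ is path-connected. Let $\cost_n(F)$ be the least length of a layout that detects $F$, or $\infty$ if there is none.

\begin{proposition}\label{rules}
Let $F,G$ be polynomials and $\tau$ a permutation of the variables.
\begin{itemize}
\item[(a)] If $L$ detects $F$, every state can be prepared from $\ket0$ with the reverse of $L$.
\item[(b)] $\cost_n(F)\le\cost_n(GF)$.
\item[(c)] $\cost_n(F)=\cost_n(\tau F)\le\cost_n(F+\tau F)$.
\item[(d)] If $F\equiv G$, then $\cost_n(F)=\cost_n(G)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The class $[F]$ vanishes off $Y_n$. Hence for every $\psi$ some $g\in C_L$ takes $\psi$ to a product state, which we may assume is $\ket0$. Now invert $g$.

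(b) We have $[GF]=G[F]$.

(c) Relabeling wires gives the equality. A layout that detects a sum detects one of its terms.

(d) Put $Z=\ev^{-1}(Y_n)$. As $\ev$ is a submersion, $\ev^*[F]$ is the pushforward of $\ev^*F$ from $Z$. On $Z$ the bundle $\Hom(g\psi,\CC^N)$ is equivariantly trivial, since each $\eta\in\CC^N$ gives the section $g\psi\mapsto g\eta$. Its total Stiefel--Whitney class is $\prod(1+a)$, taken over all linear forms $a$. The Dickson invariants are the components of this class of positive degree, so they vanish on $Z$.
\end{proof}

For two of the variables $x,y$, with the others held fixed, define
\begin{equation}\label{gamma}
\Gamma_{xy}F=\sum_{(p,q)}\frac{F(p,q)}{pq}.
\end{equation}
The sum is over the six ordered pairs of distinct elements of $\{x,y,x+y\}$.

\begin{proposition}\label{onegate}
$\Gamma_{xy}F$ is a polynomial, and $\cost_n(F)\le\cost_n(\Gamma_{xy}F)+1$.
\end{proposition}
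\begin{proof}
Take $x=u_1$, $y=u_2$, and let $\tau$ exchange these two qubits. Let $\Lambda$ be the controlled-$Z$ gate on them, which is a \CNOT{} up to one-qubit gates. It commutes with $z$-rotations, and it conjugates $\sigma_x\otimes I$ and $I\otimes\sigma_x$ to $\sigma_x\otimes\sigma_z$ and $\sigma_z\otimes\sigma_x$. Hence it normalizes $H$.

Put $Y'=X_2\times Y_{n-2}\subset X_n$. Both $K$ and $\Lambda$ act on $PU(N)$, $X_n$, $Y'$ and a point. On the $K$-equivariant cohomology of each, define
\[Tf=\int_{K/H}\Lambda^*f.\]
By Fact 3, $T$ commutes with $\ev^*$, with pullback from a point, and with pushforward from $Y'$ to $X_n$. Let $L'$ be $L$ followed by the pair $\{1,2\}$. Since $\Lambda C_L\subset C_{L'}$,
\begin{equation}\label{extend}
\ev^*Tf\ne0\text{ on }C_L\quad\Longrightarrow\quad\ev^*f\ne0\text{ on }C_{L'}.
\end{equation}

Next consider the inclusion $j:Y_n\to Y'$, whose normal bundle has Euler class $x+y$. By the Schmidt decomposition, $X_2\setminus Y_2$ retracts equivariantly onto the orbit of a Bell state. Over that orbit the two Bloch spaces are isomorphic, so $u_1=u_2$ and $v_1=v_2$ on $Y'\setminus Y_n$. By Fact 2, a class that vanishes there equals $j_*G$, where $(x+y)G$ is its restriction to $Y_n$. In particular $j_*F=(x+y)F$, which is pulled back from a point.

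As a representation of $H$, the first Bloch space is the sum of its $z$-axis and a plane with $w_1=a$. Conjugation by $\Lambda$ tensors this plane with the $z$-axis of the second qubit. The second Bloch space behaves symmetrically. Therefore
\[\Lambda^*\big((x+y)F\big)=(x+y+a^2+b^2)\,F(x+ab+b^2,\ y+ab+a^2).\]
Let $Q(a^2,b^2)$ be the part of this polynomial that is even in both $a$ and $b$. On $Y_n$ we have $a^3=xa$ and $b^3=yb$. So $a^ib^k$ integrates to $x^{i/2-1}y^{k/2-1}$ if $i,k$ are even and positive, and to zero otherwise. The integral is thus $\big(Q(x,y)+Q(x,0)+Q(0,y)+Q(0,0)\big)/xy$. The factor $x+y+a^2+b^2$ forces $Q(x,y)=0$. Hence the restriction of $Tj_*F$ to $Y_n$ is
\begin{equation}\label{partial}
\partial F=\frac{(x+y)F(x,y)+yF(x,x+y)+xF(x+y,y)}{xy}.
\end{equation}

Because $\Lambda$ is symmetric, $T$ commutes with $\tau$. Thus $Tj_*(F+\tau F)$ has the form $f+\tau f$ with $f\in H_K^*(\mathrm{pt})$, and it vanishes on $Y'\setminus Y_n$. Its restriction to $Y_n$ is $\partial F+\partial\tau F=(x+y)\Gamma_{xy}F$. It follows that $\Gamma_{xy}F$ is a polynomial and that
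\[T[F+\tau F]=[\Gamma_{xy}F].\]
Now apply (\ref{extend}) and Proposition \ref{rules}(c).
\end{proof}

A \CNOT{} may instead be spent on removing a qubit from the problem.

\begin{proposition}\label{remove}
On qubits $0,1,\dots,n$, let $F=\sum u_0^iu_1^kF_{ik}(u_2,\dots,u_n)$. Then
\[\cost_{n+1}(F)\le\cost_n\big(\Theta_n\cdot(F_{10}+F_{01})\big)+1.\]
\end{proposition}
\begin{proof}
Form $T$, $Y'$ and $\partial$ for qubits $0$ and $1$. Identify $X_n$ with $\ket0\otimes X_n\subset X_{n+1}$, and restrict to the local group of qubits $1,\dots,n$. The intersection $X_n\cap Y'$ is $Y_n$. At a point $\phi$ of it,
\begin{align*}
TX_{n+1}&=TX_n\oplus\Hom(\phi,\ \ket1\otimes\CC^N),\\
TY'&=TY_n\oplus\Hom(\phi,\ \ket1\otimes\CC^2\otimes\phi_2\otimes\cdots\otimes\phi_n).
\end{align*}
So the intersection is clean, with excess bundle $E$. By Fact 2, the restriction of $T[F]$ to $X_n$ is $[G]$, where $G=\Theta_n\cdot(\partial F)|_{u_0=0}$.

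Suppose an $n$-qubit layout $L$ detects $G$. Choosing $\psi\in X_n$ shows that $\ev^*T[F]\ne0$ on the $(n+1)$-qubit set $C_L$. By (\ref{extend}), one more gate detects $F$.

Finally, $u_1\Theta_n\equiv0$, so we may also set $u_1=0$ in $\partial F$. By (\ref{partial}), $\partial$ lowers the degree in $u_0,u_1$ by one and sends both $u_0$ and $u_1$ to $1$. Hence $G\equiv\Theta_n(F_{10}+F_{01})$.
\end{proof}

\begin{proposition}\label{base}
$\cost_2(u_1^2u_2)\le2$.
\end{proposition}
\begin{proof}
Since $u_2^3\equiv0$, we may use $F=(u_1+u_2)^2u_2$ instead. By the proof of Proposition \ref{onegate}, $[F]=(u_1+u_2)^3u_2$.

By Fact 4, $K\backslash PU(4)$ is the Grassmannian of $3$-planes in $\RR^6$. Let $S$ be its tautological bundle, with classes $w_i$. The Bloch spaces become $S\otimes\det S$ and $S^\perp\otimes\det S$. Hence $u_1=w_2+w_1^2$, $u_2=w_2$, and $\ev^*[F]=w_1^6w_2$. By Pieri's rule, $w_1^7w_2$ counts modulo two the standard $3\times3$ tableaux with $1$ and $2$ in the first column. There are $42/2=21$ of these, so $w_1^6w_2\ne0$.

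The $3$-planes that meet the first Bloch space nontrivially form a hypersurface whose complement is an open $9$-cell. A nonzero class of degree $8$ therefore remains nonzero on this hypersurface. Each of its planes has a zero principal angle with the first Bloch space. Up to local operators it thus comes from some $e^{i(\alpha\sigma_x\otimes\sigma_x+\beta\sigma_z\otimes\sigma_z)}$, which is $e^{i\alpha\sigma_x}\otimes e^{i\beta\sigma_z}$ between two \CNOT{}s.
\end{proof}

\section{Optimal Preparation of Pure States}

We begin with the lower bound. It is the dimension count of \cite{SMB,PB}, with the observation that the first \CNOT{} adds only two parameters. This raises the bound by one when $n$ is odd.

\begin{proposition}\label{lower}
For $n\ge2$, some $n$-qubit states cannot be prepared from $\ket0$ with fewer than $2^{n-1}-\lfloor n/2\rfloor$ \CNOT{}s.
\end{proposition}
\begin{proof}
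A \CNOT{} conjugated by local operators has the form $I-2\ket\alpha\bra\alpha\otimes\ket\beta\bra\beta$, with four real parameters. Move all one-qubit gates to the input. A circuit with $k\ge1$ \CNOT{}s then applies $k$ such gates to a product state. After the first of them, the state lies in a copy of $X_2\times Y_{n-2}$, of dimension $2n+2$. The finitely many layouts of length at most $k$ therefore reach a semialgebraic set of dimension at most $2n+4k-2$. This must be at least $2N-2$, so $k\ge(N-n)/2$.
\end{proof}

For the upper bounds we must evaluate $\Gamma=\Gamma_{xy}$. Unmarked $d,D$ will always refer to the pair $x,y$. Let $r_a=x^a+y^a+(x+y)^a$. Summing first over $q$ in (\ref{gamma}) gives
\[\Gamma(x^a)=r_{a+1}/D,\qquad\Gamma(x^ay)=0,\qquad\Gamma(x^ay^2)=r_a,\]
and likewise with $x,y$ exchanged. Here $r_0=1$, $r_3=D$, $r_5=x^4y+xy^4$, $r_6=D^2$, $r_9=x^8y+xy^8$, and $r_a=0$ when $a$ is a power of two. With $h_{xy}=d^3+D^2$, we obtain
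\[
\begin{array}{c|ccccccccc}
a&0&1&2&3&4&5&6&7&8\\ \hline
\Gamma(x^a)&0&0&1&0&d&D&d^2&0&h_{xy}
\end{array}
\qquad\quad
\Gamma(x^{2^i+1})=\sum_{j=1}^{2^i-2}x^jy^{2^i-1-j}.
\]
We use the following consequences without further comment.
\begin{itemize}
\item $\Gamma$ commutes with multiplication by polynomials invariant under invertible linear substitutions in $x,y$. These include the other variables and the Dickson invariants of any space containing $x,y$. They also include $P_k$ when $x,y$ precede $u_k$.
\item $\Gamma F$ is itself invariant, so it has no terms of degree one in $x,y$.
\item $\Gamma$ kills a monomial in which $x$ or $y$ has exponent one. As $y^4=dy^2+Dy$, it also kills a monomial in which both exponents are powers of two.
\end{itemize}
An arrow labeled $xy$ denotes an application of $\Gamma_{xy}$.

\begin{proposition}\label{squares}
For $k=3,4,5$, a composite of $2^{k-1}$ operators $\Gamma$ in the variables $u_1,\dots,u_k$ sends $P_k^2$ to $1$.
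\end{proposition}
\begin{proof}
First take three variables $x,y,z$, and put $P=z^4+dz^2+Dz$. Their Dickson invariants are
\[c_4=d^2+P,\qquad c_6=D^2+dP,\qquad c_7=DP.\]
Each variable satisfies $\xi^8=c_4\xi^4+c_6\xi^2+c_7\xi$. Applying $\Gamma$ gives $h_{xy}=c_4d_{xy}+c_6$, and similarly for the other pairs. Define
\[V=\Gamma_{xy}\Gamma_{yz}\Gamma_{xy},\qquad W_z=V\,\Gamma_{yz}.\]
These operators are linear over the $c_i$ and lower degrees by $6$ and $8$. In particular $V(h_{yz})=0$. Also $V(x^4d_{yz})=1$, because
\[x^4d_{yz}\step{xy}z^2d\step{yz}x^2\step{xy}1.\]
This yields the following table.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
F&d^4&z^4d^2&z^8&z^8d^2&z^8D^2&z^8d^4\\ \hline
\Gamma_{yz}F&x^4d_{yz}+h_{yz}&x^4d_{yz}&h_{yz}&x^4h_{yz}&0&x^8h_{yz}\\
W_zF&1&1&0&c_4&0&c_4^2
\end{array}
\end{equation}

Let $\Psi$ be a polynomial in $d,D,P$. For $\ell\in\{x,y,x+y\}$, let $\Psi_\ell$ be the result of substituting $(d,D,P)\mapsto(\ell^2,0,D^2/\ell^2)$. We claim that
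\begin{equation}\label{claim}
W_z(\Psi^2)\big|_{z=0}=\Big(\sum_\ell\ell^2\Psi_\ell/D^2\Big)^2.
\end{equation}
Both sides are additive in $\Psi$. Since $\ell^3=d\ell+D$, the substitution sends $c_4,c_6,c_7$ to $d^2,D^2,0$, which are their values at $z=0$. It therefore suffices to check a spanning set over $\FF[c_4,c_6,c_7]$. Modulo the $c_i$ we have $P=d^2$, $D^2=d^3$ and $d^2D=0$. So one such set is $1,d,D,P,dD,D^2,dD^2$.

On this set the right side of (\ref{claim}) is $1$ for $P$ and $0$ otherwise. On the left, $W_z(P^2)=W_z(d^4+c_4^2)=1$. The other six squares are killed for reasons of degree, once we use
\[d^2D^2=c_7D+c_4D^2,\quad D^3=c_7d+c_6D,\quad D^4=c_7dD+c_6D^2,\quad d^2D^4=c_7D^3+c_4D^4.\]
This proves (\ref{claim}). It remains true when further variables occur as coefficients.

Now let $x,y,z$ be $u_1,u_2,u_k$, and let $R$ be the span of the other $k-3$ variables. Take
\[\Psi=P_k=\prod_{a\in R}(P+a^4+da^2+Da).\]
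If $\ell',\ell''$ are the other two elements of $\{x,y,x+y\}$, then $\Psi_\ell=\big(p_R(\ell')p_R(\ell'')\big)^2$. By additivity, $p_R(\ell')p_R(\ell'')+p_R(\ell)^2$ is independent of $\ell$. Since $\sum\ell=0$, equation (\ref{claim}) becomes
\[W_z(P_k^2)\big|_{z=0}=\Big(\sum_\ell\ell\,p_R(\ell)^2/D\Big)^4=\big(\Gamma_{xy}(p_R(x)^2)\big)^4.\]
Our composites end in degree zero, so a variable may be set to zero after its last use.

For $k=3$ the last expression is $1$. For $k=4$ and $R=\langle s\rangle$ it is $d^4+s^8$. Hence $W_sW_z(P_4^2)=1$ by (\ref{table}).

For $k=5$ and $R=\langle s,t\rangle$ it is $h_{xy}^4+d_{st}^8d^4+D_{st}^8$, and we apply $W_sW_tW_s$. In this degree the composite kills the Dickson ideal of $\langle x,y,s,t\rangle$, which contains $s^{16}$ and $t^{16}$. So we may start from $h_{xy}^4+s^8t^8d^4$. Let $c=d^2+s^4+ds^2+Ds$ be the invariant $c_4$ of $\langle x,y,s\rangle$. By (\ref{table}), the first $W_s$ gives $c^4+t^8c^2$.

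The sum $c^2+p_{\langle x,y,s\rangle}(t)$ is a Dickson invariant, so $W_sW_t(c^4)=1$ by the case $k=4$. For the other term, (\ref{table}) gives
\[W_t\big(t^8(d^4+s^8+d^2s^4+D^2s^2)\big)\big|_{t=0}=d^4+s^4d^2,\]
which $W_s$ sends to $1+1=0$. The total is $1$.
\end{proof}

\begin{proposition}\label{theta}
For $n=1,\dots,6$, $\cost_n(\Theta_n)$ is at most $0,2,5,13,28,60$, respectively.
\end{proposition}
\begin{proof}
Write $k_n=\cost_n(\Theta_n)$, and rename $u_1,\dots,u_5$ as $x,y,z,w,s$. Each arrow costs one gate, by Proposition \ref{onegate}. Proposition \ref{remove} gives, for any single variable,
\begin{equation}\label{linear}
\cost_{n+1}(u_j)\le k_n+1.
\end{equation}

{\em One, two and three qubits.} As $Y_1=X_1$, we have $k_1=0$. Next, $P_2=y^2+xy$ and $P_3=z^4+dz^2+Dz$, so
\begin{equation}\label{start}
P_2\step{xy}1,\qquad P_3\step{yz}B:=x^2+y^2+z^2+yz.
\end{equation}
Hence $k_2\le1+\cost_2(1)\le1+\cost_2(x)\le2$. Proposition \ref{remove}, applied to $B$ and the pair $x,y$, leaves the two-qubit polynomial $\Theta_2u_2\equiv u_1^2u_2$. By Proposition \ref{base}, $k_3\le2+1+2=5$.

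{\em Four and six qubits.} By (\ref{start}), two gates take $\Theta_n$ to $BP_4\cdots P_n$. Multiply by $y$, as Proposition \ref{rules}(b) allows. Since $\Gamma_{xy}(yB)=z$, a third gate gives $zP_4\cdots P_n$. At $z=0$, each $P_k$ becomes the square of the polynomial $P_{k-1}$ in the remaining variables. Apply Proposition \ref{squares} in those variables for $k=3,\dots,n-1$ in turn. This takes $2^{n-1}-4$ gates. The result is $z$, because the coefficients of higher powers of $z$ have too small a degree to survive. With (\ref{linear}) we get
\begin{equation}\label{recur}
k_n\le2^{n-1}+k_{n-1}\qquad(4\le n\le6).
\end{equation}
Thus $k_4\le13$, and $k_6\le60$ will follow from $k_5\le28$.

{\em Five qubits.} Here the multiplication by $y$ must be avoided. For $A$ spanned by variables other than $z,w$, the polynomial $p_{A+\langle z\rangle}(w)+p_A(z)^2$ is invariant in $z,w$. Therefore
\begin{equation}\label{shift}
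\Gamma_{zw}\big(z\,p_{A+\langle z\rangle}(w)\big)=\Gamma_{zw}\big(z\,p_A(z)^2\big).
\end{equation}
In particular,
\begin{equation}\label{zP}
\Gamma_{zw}(zP_4)=\Gamma_{zw}(z^9+d^2z^5+D^2z^3)=\sum_{j=1}^6z^jw^{7-j}+d^2(z^2w+zw^2).
\end{equation}
We proceed in three steps.

{\em Step 1: six gates reduce $\Theta_5$ to $xwP_5$.} Two gates give $BP_4P_5$. By Proposition \ref{rules}(c) we may add the copy with $x,y$ exchanged, obtaining $(x+y)zP_4P_5$. Apply $\Gamma_{zw}$ using (\ref{zP}). The next two operators will be $\Gamma_{yz}$ and $\Gamma_{xy}$. They kill $(x+y)$ times the sum over $j$, and they kill the term containing $zw^2$. Omitting the factor $P_5$, what remains is
\begin{align*}
&wz^2(x^5+x^4y+x^3y^2+x^2y^3+xy^4+y^5)\\
&\qquad\step{yz}w(x^5+x^2D_{yz}+y^4z+yz^4)\step{xy}w(D+zd)\step{yz}wx.
\end{align*}

{\em Step 2: eight gates reduce $xwP_5$ to a four-qubit polynomial.} Let $c_4,c_6,c_7$ be the invariants of $\langle x,y,z\rangle$. By (\ref{shift}),
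\[\Gamma_{ws}(xwP_5)=x\,\Gamma_{ws}(w^{17}+c_4^2w^9+c_6^2w^5+c_7^2w^3).\]
This is divisible by $s$, and no further $\Gamma$ in this step involves $s$. We follow the coefficient of $s^3$. Since $c_4^2=d_{xz}^4+y^8+d_{xz}^2y^4+D_{xz}^2y^2$, it evolves as
\begin{align*}
x(w^{12}+c_4^2w^4)&\step{yw}x\,\Gamma_{yw}(w^{12})+(x^9+x^5z^4+xz^8)\,d_{yw}\\
&\step{xy}r_9+z^4r_5+w^2\big(\Gamma_{xy}(x^9)+z^4D\big).
\end{align*}
We now leave $y$ alone as well, and follow the coefficient of $y^1$:
\[x^8+x^4z^4+x^6w^2+x^2z^4w^2\step{xw}h_{xw}+z^4d_{xw}+D_{xw}^2.\]
Apply $\Gamma_{xz}\Gamma_{xw}\Gamma_{xz}$, which is the operator $V$ with its variables renamed. It sends the first term to $0$ and the second to $1$. For the third,
\[D_{xw}^2\step{xz}w^2d_{xz}+w^4\step{xw}z^2+d_{xw}\step{xz}0.\]
After these seven gates we have a quartic divisible by $s$ in which $ys^3$ has coefficient $1$. The coefficient of $xs^3$ is $0$, because the last operator was $\Gamma_{xz}$. The eighth gate is Proposition \ref{remove} for the pair $x,y$. It leaves $\Theta_4\lambda$, where $\lambda$ is a cubic in $u_2,u_3,u_4$ containing exactly one cube.

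{\em Step 3: eight gates reduce $\Theta_4\lambda$ to a single variable.} Name the four variables $x,y,z,w$ so that $x=u_1$ and the cube is $y^3$. We apply $\Gamma_{xz}$, $\Gamma_{yz}$, $\Gamma_{xy}$, $\Gamma_{zw}$ and then $W_z$.

Let $\mu$ be a monomial of $\lambda$ other than $y^3$. We may replace $\Theta_4\mu$ by $x^{14}\mu$, since the Dickson ideal contains no linear forms. Some variable has exponent one in $\mu$, and the first operator involving that variable kills the term.

For $y^3$, write $\Theta_4=(z^2+xz)\,p_{\langle x,z\rangle}(y)\,P_4$. The first gate removes the factor $z^2+xz$. Omitting $P_4$, the next two give
\[y^7+d_{xz}y^5+D_{xz}y^4\step{yz}x^2D_{yz}+y^4z+yz^4\step{xy}zd.\]
By (\ref{zP}), $\Gamma_{zw}(zdP_4)$ is divisible by $w$, and its coefficient of $w^1$ is $dz^6+d^3z^2$. Using $d^3=x^6+x^5y+x^3y^3+xy^5+y^6$, the four operators of $W_z$ give
\[dz^6+d^3z^2\step{yz}x^6+x^3D_{yz}+x^2d_{yz}^2+xd_{yz}D_{yz}\step{xy}d^2+zD+z^4\step{yz}x^2\step{xy}1.\]
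Higher powers of $w$ disappear for reasons of degree, so the result is $w$.

By (\ref{linear}), $\cost_4(w)\le6$. Altogether $k_5\le6+8+8+6=28$.
\end{proof}

\begin{proposition}\label{states}
For $2\le n\le7$, exactly $2^{n-1}-\lfloor n/2\rfloor$ \CNOT{}s are necessary and sufficient to prepare an arbitrary $n$-qubit state from $\ket0$. A single layout serves for all states.
\end{proposition}
\begin{proof}
By (\ref{linear}) and Proposition \ref{theta}, $\cost_n(u_1)$ is at most $1,3,6,14,29,61$ for $n=2,\dots,7$. Proposition \ref{rules}(a) supplies the layout, and Proposition \ref{lower} shows that it is optimal.
\end{proof}

\section{Optimal Circuits for Measurement Don't-Cares}

As in \cite{SM}, a circuit $g$ simulates an operator $U$ up to a projective measurement if $gU^{-1}$ preserves each subspace of the measurement. For the $1+(N-1)$ measurement that distinguishes $\ket0$ from its complement, this asks that $g^{-1}$ prepare $U^{-1}\ket0$. Proposition \ref{states} therefore gives the exact cost of that measurement on up to seven qubits.

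We next prescribe two rows or two columns. Write $\ket{0'}=\ket{00\cdots0}$ and $\ket{1'}=\ket{10\cdots0}$. For isometries, the lower bound below is that of \cite{Iten}.

\begin{proposition}
For $2\le n\le6$, exactly $2^n-\lfloor(n+3)/2\rfloor$ \CNOT{}s are necessary and sufficient to simulate an arbitrary $n$-qubit operator in each of the following senses:
\begin{itemize}
\item[(a)] on inputs in the span of $\ket{0'},\ket{1'}$, that is, as an isometry from one qubit to $n$;
\item[(b)] up to the $1+1+(N-2)$ measurement given by $\ket{0'}$, $\ket{1'}$ and their complement;
\item[(c)] up to the $2+(N-2)$ measurement given by their span and its complement.
\end{itemize}
\end{proposition}
\begin{proof}
Inverting circuits for (a) solves (b), and a solution of (b) solves (c). So we prove necessity for (c) and sufficiency for (a).

In (c), the subspace $g^{-1}(\CC^2\otimes\ket{0\cdots0})$ must range over all planes in $\CC^N$. These form a manifold of real dimension $4(N-2)$. Rewrite $g^{-1}$ as in Proposition \ref{lower}. Its local gates contribute $2(n-1)$ parameters to the subspace, and each of its $k$ \CNOT{}s contributes four. Hence $k\ge N-(n+3)/2$.

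For (a), Proposition \ref{theta} gives a layout $L$ of the stated length that detects $\Theta_n$. Let $\psi_0,\psi_1$ be orthonormal, define $\ev$ using $\psi_0$, and put $Z=\ev^{-1}(Y_n)$. The rule $g\psi_0\mapsto g\psi_1$ defines an equivariant section of $\ev^*E$ over $Z$. Away from its zeros, the Euler class $\ev^*\Theta_n$ vanishes. Its pushforward $\ev^*[\Theta_n]$ thus vanishes on the complement of those zeros in $PU(N)$. So some $g\in C_L$ is a zero.

For this $g$ we have $g\psi_0=\alpha\otimes\phi$ and $g\psi_1=\beta\otimes\phi$, with $\phi$ a product state and $\alpha,\beta$ orthonormal. One-qubit gates take these vectors to $\ket{0'}$ and $\ket{1'}$. The inverse circuit is the required isometry.
\end{proof}

Finally we return to two qubits. Shende and Markov determined the cost of every computational-basis measurement except the parity measurement, whose subspaces are $\mathrm{span}(\ket{00},\ket{11})$ and $\mathrm{span}(\ket{01},\ket{10})$. They left that case open in a footnote. The argument below resembles one used for a different purpose in \cite[Proposition 1]{Yang}.

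\begin{proposition}
One \CNOT{} is necessary and sufficient to simulate an arbitrary two-qubit operator up to the parity measurement.
\end{proposition}
\begin{proof}
Given $U$, we need a circuit that conjugates $U^\dagger(\sigma_z\otimes\sigma_z)U$ to $\sigma_z\otimes\sigma_z$. When $U$ is a \CNOT{}, the first observable is $I\otimes\sigma_z$, so local gates do not suffice.

By Fact 4, the first observable corresponds to $p\wedge q$ for some orthonormal $p,q\in\RR^6$. Rotate $p,q$ within their plane so that their components in the first Bloch space are orthogonal. Their components in the second are then orthogonal too. Local gates now put $p$ in $\mathrm{span}(e_x,e'_z)$ and $q$ in $\mathrm{span}(e_z,e'_x)$.

The gate $e^{i\pi\sigma_z\otimes\sigma_z/4}$ costs one \CNOT{} and exchanges $e_z$ with $e'_z$ up to sign. It therefore moves $p$ into the first Bloch space and $q$ into the second. Further local gates take $p\wedge q$ to $e_z\wedge e'_z$.
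\end{proof}

\section{Conclusions}

We have determined the worst-case \CNOT{} cost of state preparation on up to seven qubits, and of isometries from one qubit to as many as six. The corresponding measurement don't-cares have the same costs. In each case a count of parameters gives the right answer, provided that the first gate of a state preparation is counted correctly.

Two limitations remain. First, the multi-qubit proofs are not constructive. They do not give the one-qubit gates, and they confine the layout only to a finite list of relabelings. Second, we have not proved the formula $2^{n-1}-\lfloor n/2\rfloor$ for $n\ge8$. Propositions \ref{rules}--\ref{remove} and \ref{lower} hold for every $n$, so further cases would follow from further identities for the operators $\Gamma$.

\end{document}
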